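\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\srm}{\mathrm{s}}
\newcommand{\hrm}{\mathrm{h}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\Brm}{\mathrm{B}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A Short Proof of Small-Dispersion Universality\\ for the Benjamin-Ono Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

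\begin{abstract}
Blackstone, Miller, and Mitchell found universal profiles for weakly dispersive solutions of the Benjamin-Ono equation with rational data, at the two edges of the dispersive shock wave and at the gradient catastrophe point. We give a short proof of all three theorems, with the same error estimates, directly from G\'erard's explicit formula. A maximum principle and a polynomial division replace the global selection of steepest descent contours, and each theorem reduces to two linear relations for the coefficients of one quadratic polynomial. The argument removes the hypothesis that the complex roots of the characteristic equation are simple. We also prove that the Pearcey integral in the critical profile has no real zeros.
\end{abstract}

\section{Introduction}
The subject of this paper is the solution $u=u(t,x;\epsilon)$ of the Benjamin-Ono equation
\begin{equation}
\partial_tu+\partial_x(u^2)=\epsilon\,\partial_x|D_x|u,\qquad x\in\R,\quad t\ge0,\quad\epsilon>0,
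\label{eq:BO}
\end{equation}
where $|D_x|$ is the Fourier multiplier with symbol $|\xi|$, for the initial data
\begin{equation}
u_0(x)=\sum_{n=1}^N\left(\frac{c_n}{x-p_n}+\frac{c_n^*}{x-p_n^*}\right).
\label{eq:data}
\end{equation}
Here the $p_n$ are distinct points of the upper half-plane $\C_+$, the $c_n$ are nonzero, and the star denotes complex conjugation. At $\epsilon=0$ one has the inviscid Burgers equation. Its possibly multivalued solution takes the values $u_0(y)$, where $y$ runs over the real roots of the characteristic equation
\begin{equation}
y+2tu_0(y)=x.
\label{eq:char}
\end{equation}
After clearing denominators, this is a real polynomial equation of degree $2N+1$.

\begin{definition}[generic gradient catastrophe \cite{BMM}]
Suppose that the Burgers solution first ceases to be classical at time $t_\cc>0$, and does so only at $x=x_\cc$. The catastrophe point $(t_\cc,x_\cc)$ is \emph{generic} if \eqref{eq:char} has there a real root $y_\cc$ of multiplicity exactly three.
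\end{definition}

We assume throughout that $(t_\cc,x_\cc)$ is such a point. Then $y+2t_\cc u_0(y)$ is increasing, so $u_0'''(y_\cc)>0$ and $y_\cc$ is the only real root. The other $2N-2$ roots remain nonreal for nearby $(t,x)$. Fix a small $\delta>0$ and put $K:=(t_\cc,t_\cc+\delta)$. For $t\in K$, the function $y+2tu_0(y)$ has two nondegenerate critical points $y_\srm(t)<y_\hrm(t)$ near $y_\cc$, with critical values $x_\srm(t)>x_\hrm(t)$. On the \emph{soliton edge} $x=x_\srm(t)$, the real roots of \eqref{eq:char} are the double root $y_\srm$ and a simple root $y_0>y_\srm$. On the \emph{harmonic edge} $x=x_\hrm(t)$, they are the double root $y_\hrm$ and a simple root $y_2<y_\hrm$. We usually omit the argument $t$.

The weak limit of $u$ as $\epsilon\to0$ is an alternating sum of the Burgers branches. Miller and Xu \cite{MX} proved this for soliton ensembles, and G\'erard \cite{G24} proved it for the Cauchy problem by means of his explicit formula \cite{G23}. For the data \eqref{eq:data}, Blackstone, Gassot, G\'erard, and Miller converted that formula into a ratio of determinants of size $N+1$ whose entries are contour integrals \cite{BGGM1}. From this they obtained strong asymptotics wherever all roots of \eqref{eq:char} are simple \cite{BGGM2}. Blackstone, Miller, and Mitchell \cite{BMM} then treated the two edges and the catastrophe point. A recent survey of these results is \cite{GGM}.

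The proof in \cite{BMM} starts from the determinant formula. It uses an algorithm of \cite{BGGM2}, based on the global structure of the level curves of the exponent, to assign a contour to each root of \eqref{eq:char} in $\C_+$. It then constructs conformal normal forms at the coalescing real roots and evaluates the resulting Cauchy-type determinants.

Our proof needs none of these four ingredients. As in \cite{BGGM1}, G\'erard's formula leads to a scalar equation $\ii\epsilon F'+h'F=R$. Here $F$ is analytic in $\C_+$, the zeros of $h'$ are the roots of \eqref{eq:char}, and $R$ is a rational function that encodes $u$. The new step is to \emph{estimate} $F$ in $\C_+$ without solving for it there. On the real line the integrating factor has monotone modulus, which gives $F=O(\epsilon^{-1})$, and the maximum principle carries this bound into $\C_+$. The bound forces $R$ to vanish approximately at all the roots in $\C_+$. Dividing them out leaves a quadratic polynomial, whatever the value of $N$, and two integrals near the real axis determine it.

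Apart from G\'erard's formula, which is an exact identity for fixed $\epsilon$ and also underlies \cite{BMM}, we use only textbook complex analysis and standard facts about the Airy function \cite[Chapter 9]{DLMF}. The three theorems below are Theorems 1.2, 1.5, and 1.7 of \cite{BMM}, without the assumption made there that the nonreal roots of \eqref{eq:char} at $(t_\cc,x_\cc)$ are simple. All references to \cite{BMM} are to its preprint of October 2024.

\subsection{Asymptotic behavior near the soliton edge}
\subsubsection{Formulation of the result}
For $t\in K$ let $u_\srm^\Brm:=u_0(y_\srm)$, $u_0^\Brm:=u_0(y_0)$, and
\[
c:=2(u_\srm^\Brm-u_0^\Brm),\qquad k_\srm:=2t\left[-\tfrac12u_0''(y_\srm)\right]^{1/3}>0,\qquad
X_\srm:=\frac{x-x_\srm}{k_\srm\epsilon^{2/3}}.
\]
Define also
\[
g_\srm(y):=\frac{y+2tu_0(y)-x_\srm}{(y-y_\srm)^2(y-y_0)},\qquad
\lambda:=\frac1{2\pi}\int_0^\infty\left[\frac{g_\srm'}{g_\srm}(y_\srm+s)-\frac{g_\srm'}{g_\srm}(y_\srm-s)\right]\frac{\dd s}{s}.
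\]
The soliton profile is $L(\xi;c):=2c/(1+c^2\xi^2)$, with $L(\infty;c):=0$.

\begin{theorem}[universality at the soliton edge]\label{thm:s}
As $\epsilon\to0$, uniformly for bounded real $X_\srm$ and for $t$ in compact subsets of $K$,
\[
u(t,x;\epsilon)=u_0^\Brm+L\left(\epsilon^{-1/3}k_\srm\frac{\Ai(X_\srm)}{\Ai'(X_\srm)}+2t\lambda;\,c\right)+O(\epsilon^{1/3}).
\]
\end{theorem}

\subsubsection{Comparison with earlier work}
The formula describes a train of solitons located near the zeros of $\Ai$; see \cite[Corollary 1.4]{BMM}. Claeys and Grava \cite{CG10b} proved the corresponding result for the Korteweg-de Vries (KdV) equation. In \cite{BMM} the Airy function arises through the method of Chester, Friedman, and Ursell \cite{CFU}. Because $X_\srm$ is bounded, we can use a linear rescaling and Taylor's formula.

\subsection{Asymptotic behavior near the harmonic edge}
\subsubsection{Formulation of the result}
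For $t\in K$ let $u_\hrm^\Brm:=u_0(y_\hrm)$, $u_2^\Brm:=u_0(y_2)$, and
\[
k_\hrm:=2t\left[\tfrac12u_0''(y_\hrm)\right]^{1/3}>0,\qquad
X_\hrm:=\frac{x-x_\hrm}{k_\hrm\epsilon^{2/3}},\qquad
g_\hrm(y):=\frac{y+2tu_0(y)-x_\hrm}{(y-y_\hrm)^2(y-y_2)}.
\]
Two phases are defined by
\begin{align*}
\Theta&:=(u_2^\Brm-u_\hrm^\Brm)(x-x_\hrm)+\left((u_2^\Brm)^2-(u_\hrm^\Brm)^2\right)t+\int_{y_\hrm}^{y_2}u_0(y)\,\dd y,\\
\Lambda&:=\frac1{2\pi}\int_0^\infty\left[\ln\frac{g_\hrm(y_\hrm+s)}{g_\hrm(y_\hrm-s)}-\ln\frac{g_\hrm(y_2+s)}{g_\hrm(y_2-s)}\right]\frac{\dd s}{s}.
\end{align*}

\begin{theorem}[universality at the harmonic edge]\label{thm:h}
As $\epsilon\to0$, uniformly for bounded real $X_\hrm$ and for $t$ in compact subsets of $K$,
\[
u(t,x;\epsilon)=u_2^\Brm+\epsilon^{1/6}\sqrt{\frac{2(u_2^\Brm-u_\hrm^\Brm)}{\pi k_\hrm}}\,
\frac{\cos(\epsilon^{-1}\Theta+\varphi)}{|\Ai(\ee^{\ii\pi/3}X_\hrm)|}+O(\epsilon^{1/3}),
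\]
where $\varphi:=\arg\Ai(\ee^{\ii\pi/3}X_\hrm)-\frac{5\pi}{12}+\Lambda$.
\end{theorem}

\subsubsection{Comparison with earlier work}
For KdV the oscillations at this edge have size $\epsilon^{1/3}$, and their envelope is the Hastings-McLeod solution of the second Painlev\'e equation \cite{CG10a}. The reciprocal Airy envelope above comes from the constancy of a Wronskian, in our proof as in \cite{BMM}.

\subsection{Asymptotic behavior near the critical point}
\subsubsection{Formulation of the result}
Let $u_\cc:=u_0(y_\cc)$ and $k:=(\frac23)^{1/4}t_\cc u_0'''(y_\cc)^{1/4}$, and introduce the coordinates
\[
T:=\frac{t-t_\cc}{k^2\epsilon^{1/2}},\qquad X:=\frac{x-x_\cc-2u_\cc(t-t_\cc)}{k\epsilon^{3/4}}.
\]
The profile is built from a Pearcey integral:
\begin{equation}
\tau(T,X):=\int_{\infty\ee^{-7\pi\ii/8}}^{\infty\ee^{-3\pi\ii/8}}\ee^{\ii(\zeta^4-T\zeta^2-X\zeta)}\,\dd\zeta,\qquad
U(T,X):=-2\Im\frac{\partial_X\tau(T,X)}{\tau(T,X)}.
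\label{eq:tau}
\end{equation}

\begin{theorem}[universality at the gradient catastrophe point]\label{thm:c}
The function $\tau$ has no zeros in $\R^2$. As $\epsilon\to0$, uniformly for $(T,X)$ in compact subsets of $\R^2$,
\[
u(t,x;\epsilon)=u_\cc+\frac{\epsilon^{1/4}}{k}U(T,X)+O(\epsilon^{1/2}).
\]
\end{theorem}

\begin{remark}
The proofs use only the configuration of the real roots of \eqref{eq:char}. They therefore apply to every edge and every cusp at which there are exactly three real roots, counted with multiplicity.
\end{remark}

\subsubsection{Comparison with earlier work}
The KdV analogue, proved in \cite{CG09}, involves the second member of the Painlev\'e-I hierarchy. The scaling in Theorem~\ref{thm:c} was predicted in \cite{MRA}. In \cite{BMM} the expansion is proved away from the zeros of $\tau$, and the absence of real zeros is left as Conjecture 1.9. There $\tau$ is identified with a Wronskian of two other Pearcey integrals by computing asymptotics at infinity. We obtain it from an integration by parts.

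\section{Setup}
\subsection{The solution formula and an a priori bound}
Write $\widehat f(\xi)=\int_\R f(s)\ee^{-\ii\xi s}\,\dd s$. Let $L^2_+$ be the Hardy space of those $f\in L^2(\R)$ with $\widehat f=0$ for $\xi<0$, regarded also as analytic functions on $\C_+$, and let $\Pi$ be the orthogonal projection onto it. For real $u_0\in H^2(\R)$, equation \eqref{eq:BO} has a unique solution in $C(\R;H^2(\R))$ \cite{Saut}. In particular $x\mapsto\Pi u(t,x)$ is continuous on $\C_+\cup\R$, and $u=2\Re\Pi u$ on $\R$.

\begin{theorem}[G\'erard \cite{G23}]\label{thm:G}
Let $u_0\in H^2(\R)$ be real, and let $t>0$ and $x\in\C_+$. There is $f\in L^2_+$, with $\widehat f\in H^1(0,M)$ for every finite $M$, such that
\begin{equation}
\ii\,\partial_\xi\widehat f-(2\epsilon t\xi+x)\widehat f+2t\,\widehat{u_0f}=\widehat{u_0}\quad\text{for $\xi>0$},
\qquad \Pi u(t,x)=\frac{\widehat f(0^+)}{2\pi\ii}.
\label{eq:G}
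\end{equation}
\end{theorem}

This is the resolvent formula of \cite{G23} written in Fourier variables. It is stated there for $\epsilon=1$, and the general case follows by writing $u(t,x;\epsilon)=\epsilon v(\epsilon t,x)$; see \cite[Section 2]{G24}.

From now on $u_0$ is given by \eqref{eq:data}. On the strip $\Sigma:=\{|\Im z|<\min_n\Im p_n\}$ define
\[
h(z)=h(z;t,x):=\frac{(z-x)^2}{4t}+\int_0^zu_0(s)\,\dd s.
\]
Its derivative $h'(z)=(z-x)/(2t)+u_0(z)$ is rational. Let $\mathcal R$ be the span of $z$, $1$, and the $(z-p_n)^{-1}$, with the Euclidean norm of the coefficients.

Equation \eqref{eq:ode} below, with its integrating factor, is the one behind the determinant formula of \cite{BGGM1}. The same device was used earlier for the scattering problem; see \cite{MW}. What we add is the bound \eqref{eq:bound}.

\begin{lemma}\label{lem:bound}
Let $0<\epsilon\le1$, $t>0$, and $x\in\C_+$. There are $\rho>0$, a function $R\in\mathcal R$ with $\|R\|=1$ and
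\begin{equation}
R(z)=\rho\,\bigl(z-x+2t\,\Pi u(t,x)\bigr)+O(z^{-1}),\qquad z\to\infty,
\label{eq:Rinf}
\end{equation}
and an analytic function $F$ on $\C_+\cup\Sigma$, such that
\begin{equation}
\ii\epsilon F'+h'F=R.
\label{eq:ode}
\end{equation}
Moreover $\ee^{-\ii h(s)/\epsilon}F(s)\to0$ as $s\to+\infty$ along $\R$, and
\begin{equation}
\sup_{\C_+}|F|\le C\epsilon^{-1}.
\label{eq:bound}
\end{equation}
The constant $C$ is uniform for bounded $t$, $t^{-1}$, and $x$, however small $\Im x$ may be.
\end{lemma}

\begin{proof}
Take $f$ from Theorem~\ref{thm:G}. Because $\widehat f$ jumps at $0$, the inverse Fourier transform of $1_{\xi>0}\,\ii\partial_\xi\widehat f$ is $sf(s)+\Pi u(t,x)$. Also
\[
\Pi(u_0f)=u_0f-\sum_n\frac{c_nf(p_n)}{s-p_n},\qquad \Pi u_0=u_0-\sum_n\frac{c_n}{s-p_n}.
\]
Thus \eqref{eq:G} says that, as distributions on $\R$,
\[
2t(\ii\epsilon f'+h'f)=u_0-\Pi u(t,x)-\sum_n\frac{c_n(1-2tf(p_n))}{s-p_n}.
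\]
Hence $F:=2t\rho(1-2tf)$ satisfies \eqref{eq:ode} on $\R$, with
\[
R(z):=\rho\bigl(z-x+2t\,\Pi u(t,x)\bigr)+\sum_n\frac{c_nF(p_n)}{z-p_n}.
\]
We choose $\rho>0$ so that $\|R\|=1$. Equation \eqref{eq:ode} is equivalent to
\begin{equation}
\ii\epsilon\bigl(\ee^{-\ii h/\epsilon}F\bigr)'=\ee^{-\ii h/\epsilon}R,
\label{eq:exact}
\end{equation}
so $F|_\R$ continues analytically to $\Sigma$. On $\Sigma\cap\C_+$ this continuation agrees with the Hardy extension, since they have the same continuous boundary values. Thus \eqref{eq:ode} holds throughout $\C_+\cup\Sigma$.

For real $s$,
\begin{equation}
\Im h(s)=-\frac{(s-\Re x)\Im x}{2t},
\label{eq:Imh}
\end{equation}
so $|\ee^{-\ii h(s)/\epsilon}|$ is a decreasing exponential. By \eqref{eq:exact}, $\ee^{-\ii h/\epsilon}F$ has a limit at $+\infty$. The limit is zero, because otherwise $f\in L^2$ would grow exponentially.

The function $R/h'$ is analytic and uniformly bounded outside a fixed disk $|z|\le M$. Let $\chi$ be a fixed smooth function on $\R$ that vanishes for $|s|\le2M$ and equals $1$ for $|s|\ge3M$. Then $F_0:=\chi R/h'$ is uniformly bounded, and $F_0'=O((1+s^2)^{-1})$. The difference $G:=F-F_0$ satisfies
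\[
\ii\epsilon G'+h'G=(1-\chi)R-\ii\epsilon F_0'=:R_0,\qquad\|R_0\|_{L^1(\R)}\le C.
\]
Integrating from $+\infty$ and using \eqref{eq:Imh},
\[
|G(s)|=\frac1\epsilon\left|\int_s^\infty\ee^{-\ii(h(s')-h(s))/\epsilon}R_0(s')\,\dd s'\right|\le\frac C\epsilon.
\]
So $F=O(\epsilon^{-1})$ on $\R$. Being a constant plus an element of $L^2_+$, the function $F$ is the Poisson integral of its boundary values, and \eqref{eq:bound} follows.
\end{proof}

\subsection{The limit $\epsilon\to0$}
Fix a \emph{base point} $(t_\circ,x_\circ)$, which is either $(t_\cc,x_\cc)$ or a point of one of the edges. Put
\[
h_\circ(z):=h(z;t_\circ,x_\circ),\qquad d:=|t-t_\circ|+|x-x_\circ|.
\]
The letters $C$ and $\gamma$ denote positive constants, independent of $\epsilon$ and $d$, that may change from line to line.

\subsubsection{Critical points}
List the real roots of \eqref{eq:char} at the base point as $y,y,\tilde y$, so that $\tilde y=y$ at the catastrophe point. Let $z_2,\dots,z_N$ be the roots in $\C_+$, repeated according to multiplicity, and set
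\[
S(z):=\frac{\prod_{j=2}^N(z-z_j)}{\prod_{n=1}^N(z-p_n)},\qquad g(z):=S(z)S(z^*)^*.
\]
Then
\begin{equation}
2t_\circ h_\circ'(z)=z+2t_\circ u_0(z)-x_\circ=(z-y)^2(z-\tilde y)\,g(z).
\label{eq:factor}
\end{equation}
Thus $g=|S|^2>0$ on $\R$, and on the two edges $g$ equals $g_\srm$ and $g_\hrm$ respectively.

The constants $\lambda$ and $\Lambda$ have a simple meaning in terms of $S$, as noted in \cite{BMM}. If $\Im v<0$, then
\[
\frac1{2\pi}\int_0^\infty\left[\frac1{v+s}-\frac1{v-s}\right]\frac{\dd s}s=\frac1\pi\int_0^\infty\frac{\dd s}{s^2-v^2}=\frac1{2\ii v}.
\]
Apply this with $v=\eta-z_j$ and $v=\eta-p_n$ for $\eta\in\R$, and take twice the real part. The result is
\[
\frac1{2\pi}\int_0^\infty\left[\frac{g'}g(\eta+s)-\frac{g'}g(\eta-s)\right]\frac{\dd s}s=\Im\frac{S'(\eta)}{S(\eta)}.
\]
On the soliton edge we set $\eta=y_\srm$. On the harmonic edge we integrate over $y_2\le\eta\le y_\hrm$, where the integrand is $O((1+s^2)^{-1})$. This gives, respectively,
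\begin{equation}
\lambda=\Im\frac{S'(y_\srm)}{S(y_\srm)},\qquad \Lambda=\arg S(y_\hrm)-\arg S(y_2).
\label{eq:phases}
\end{equation}

\subsubsection{Valleys}
A \emph{valley} is a connected component of $\{z\in\Sigma:\Im h_\circ(z)<0\}$. Valleys do not meet $\R$, since $h_\circ$ is real there. On a fixed compact path in a valley, $\ee^{-\ii h/\epsilon}=O(\ee^{-\gamma/\epsilon})$ when $d$ is small. By the Cauchy-Riemann equations, each real interval on which $h_\circ'>0$ is bordered from below by a single valley. Let $V_\infty$ be the valley that borders $(\max(y,\tilde y),+\infty)$. We call a valley \emph{admissible} if it lies in $\C_+$ or equals $V_\infty$.

We need only local information about the valleys. Suppose that $h_\circ(z)-h_\circ(\eta)\sim\alpha(z-\eta)^m$ at a real critical point $\eta$. Near $\eta$ the valleys form $m$ curvilinear sectors of opening $\pi/m$, bisected by the \emph{descent directions} $\theta$, for which $\ii\alpha\ee^{\ii m\theta}>0$. A sector that is adjacent to the real axis belongs to the valley bordering that part of the axis.

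\subsubsection{Reduction to a quadratic polynomial}
The next proposition contains all the global analysis. Its model is G\'erard's computation at $\epsilon=0$ \cite[Section 3]{G24}, in which \eqref{eq:ode} is algebraic and $R$ vanishes exactly at the roots in $\C_+$. The use of the sum of the roots in part (iii) also comes from there.

\begin{proposition}\label{prop:main}
Let $(t,x)$ be real and let $\epsilon+d$ be small. There are $R\in\mathcal R$ with $\|R\|=1$ and a polynomial
\begin{equation}
q(z)=\rho\,(z-y)(z-\tilde y)+a\,(z-y)+b
\label{eq:q}
\end{equation}
with the following properties.
\begin{enumerate}
\item[\upshape(i)] If $\zeta_1,\zeta_2$ are fixed points of admissible valleys, then along any path in $\Sigma$,
\[
\int_{\zeta_1}^{\zeta_2}\ee^{-\ii h/\epsilon}R\,\dd z=O(\ee^{-\gamma/\epsilon}).
\]
\item[\upshape(ii)] On a fixed strip around $\R$ we have $R=Sq+O(\epsilon+d)$, so this estimate may be differentiated on $\R$. Moreover $\gamma\le|\rho|+|a|+|b|\le C$.
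\item[\upshape(iii)] If $\rho\ne0$, then
\[
u(t,x;\epsilon)=u_0(\tilde y)+\frac1t\Re\frac a\rho+O(d).
\]
\end{enumerate}
The estimates are locally uniform in $\zeta_1$ and $\zeta_2$, and in the base point as it moves along an edge.
\end{proposition}

\begin{proof}
We first let $x\in\C_+$, with $d$ small, and take $R$, $F$, and $\rho$ from Lemma~\ref{lem:bound}. Let $q$ be the polynomial part of the rational function $R/S$. It has the form \eqref{eq:q}, because $S(z)\sim z^{-1}$ at infinity.

\emph{Part (i).} By \eqref{eq:exact}, it suffices to show that $\Psi:=\ee^{-\ii h/\epsilon}F$ is exponentially small at each point of an admissible valley. In $\C_+$ this follows from \eqref{eq:bound}. In $V_\infty$ it is enough, again by \eqref{eq:exact}, to treat one point. Fix $0<\mu<\min_n\Im p_n$. Choose $M>|x_\circ|+1$ so large that $\Re h'(z)\ge\gamma\Re z$ whenever $\Re z\ge M$, $|\Im z|\le\mu$, and $d$ is small. Then
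\[
\Im h(s-\ii\nu)\le\Im h(s)-\gamma\nu s,\qquad s\ge M,\quad0\le\nu\le\mu.
\]
The case $d=0$ shows that $M-\ii\mu\in V_\infty$. For $x\in\C_+$, \eqref{eq:Imh} shows that $\Im h(s)$ is negative for $s\ge M$ and tends linearly to $-\infty$. Hence $\Psi(s-\ii\mu)-\Psi(s)\to0$ as $s\to+\infty$. Since also $\Psi(s)\to0$,
\[
|\Psi(M-\ii\mu)|\le\frac C\epsilon\int_M^\infty s\,\ee^{-\gamma\mu s/\epsilon}\,\dd s,
\]
which is exponentially small.

\emph{Part (ii).} Let $\Gamma\subset\C_+$ be a circle that encloses all the $z_j$ and $p_n$. On a thin annulus around $\Gamma$, the function $h'$ is bounded away from zero, and \eqref{eq:bound} with Cauchy's estimate gives $\epsilon F'=O(1)$. Therefore $F=(R-\ii\epsilon F')/h'=O(1)$ on the annulus. A second use of Cauchy's estimate gives $F'=O(1)$ on $\Gamma$, and so
\[
R-h_\circ'F=\ii\epsilon F'+(h'-h_\circ')F=O(\epsilon+d)\qquad\text{on }\Gamma.
\]
All finite poles of $R/S$ lie inside $\Gamma$, while $h_\circ'F/S$ is analytic in $\C_+$ by \eqref{eq:factor}. Thus, for $z$ outside $\Gamma$ and bounded away from it,
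\[
\frac{R(z)}{S(z)}-q(z)=\frac1{2\pi\ii}\oint_\Gamma\frac{R(s)}{S(s)}\frac{\dd s}{z-s}
=\frac1{2\pi\ii}\oint_\Gamma\frac{R(s)-h_\circ'(s)F(s)}{S(s)}\frac{\dd s}{z-s}=O(\epsilon+d).
\]
Since $S$ is bounded near $\R$, this proves the first claim. The coefficients of $q$ are bounded because they depend linearly on $R$. They cannot all be small, because $\max_{[0,1]}|R|$ is a norm on the finite-dimensional space $\mathcal R$ and $\|R\|=1$.

\emph{Passage to real $x$.} None of the constants depends on $\Im x$. Fix $\epsilon$, $t$, and $\Re x$, and let $\Im x\downarrow0$ along a sequence on which the unit vectors $R$ converge in $\mathcal R$. The limit satisfies (i) and (ii). By the continuity of $\Pi u$ it also satisfies \eqref{eq:Rinf}, now with $\rho\ge0$.

\emph{Part (iii).} Write $1/S(z)=z+\sigma+O(z^{-1})$ at infinity. Comparing coefficients in \eqref{eq:Rinf} and \eqref{eq:q}, and then in \eqref{eq:factor}, gives
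\[
\frac a\rho-y-\tilde y=\sigma-x+2t\,\Pi u(t,x),\qquad 2\Re\sigma=x_\circ-2y-\tilde y.
\]
Twice the real part of the first identity is $2tu=2x-x_\circ-\tilde y+2\Re(a/\rho)$. This proves (iii), since $x_\circ-\tilde y=2t_\circ u_0(\tilde y)$.

Finally, the choices of $M$, of $\Gamma$, and of compact paths in the valleys are subject only to conditions that persist under small displacements of $\zeta_1$, $\zeta_2$, and the base point. This gives the local uniformity.
\end{proof}

\subsection{Structure of the proofs}\label{sec:structure}
By Proposition~\ref{prop:main}(iii), it remains to compute $a/\rho$. In each of the three cases we do this in three steps.
\begin{enumerate}
\item Rescale the exponent at the multiple root and identify the admissible valleys.
\item Expand two instances of Proposition~\ref{prop:main}(i), obtaining two linear relations for $R$.
\item Substitute $R=Sq+O(\epsilon+d)$ and solve for $a/\rho$.
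\end{enumerate}
Up to linear combinations, the two paths in Step 2 are the parts near $\R$ of the contours $W_0$ and $W_1$ of \cite{BMM}. On the edges we take $t_\circ=t$, and uniformity on compact subsets of $K$ follows from local uniformity. Note that $R$ and its derivatives are $O(1)$ on compact subsets of $\Sigma$, and that $h$ is now real on $\R$.

\subsubsection{Expansion at the multiple root}\label{sec:multiple}
From the definition of $h$ and the relation $x_\circ=y+2t_\circ u_0(y)$,
\begin{equation}
h(z)-h(y)=h_\circ(z)-h_\circ(y)-\frac{x-x_\circ-2u_0(y)(t-t_\circ)}{2t}(z-y)-\frac{t-t_\circ}{4tt_\circ}(z-y)^2.
\label{eq:shift}
\end{equation}
Let $m=3$ on the edges and $m=4$ at the catastrophe point. In each case we will choose a scale $\kappa$ proportional to $\epsilon^{1/m}$ for which \eqref{eq:shift} becomes
\begin{equation}
\frac{h(y+\kappa w)-h(y)}\epsilon=\phi(w)+E(w),\qquad|E(w)|\le C\kappa(1+|w|)^{m+1},\qquad|\kappa w|\le r.
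\label{eq:scale}
\end{equation}
Here $\phi$ is a real polynomial of degree $m$ with a fixed leading coefficient and bounded lower coefficients. Fix $r>0$ small. Since $|E|\le C(\kappa+r)(1+|w|)^m$, along each descent direction $\theta$ we have
\[
\bigl|\ee^{-\ii(\phi(w)+sE(w))}\bigr|\le C\ee^{-\gamma|w|^m},\qquad0\le s\le1,\quad|\kappa w|\le r.
\]
Consequently, in the identity
\[
\int_y^{y+r\ee^{\ii\theta}}\ee^{-\ii h/\epsilon}R\,\dd z
=\kappa\,\ee^{-\ii h(y)/\epsilon}\int_0^{r\ee^{\ii\theta}/\kappa}\ee^{-\ii\phi(w)}\,\ee^{-\ii E(w)}R(y+\kappa w)\,\dd w,
\]
we may expand $\ee^{-\ii E}$ and $R$ by Taylor's formula. A remainder bounded by $\kappa^j$ times a polynomial in $|w|$ contributes $O(\kappa^j)$ to the $w$-integral. The explicit terms may be integrated to $\infty\ee^{\ii\theta}$ with an exponentially small error.

\subsubsection{Expansion at the simple root}
On either edge $d=O(\epsilon^{2/3})=O(\kappa^2)$, and $h_\circ''(\tilde y)>0$ by \eqref{eq:factor}. The descent directions at $\tilde y$ are $\frac34\pi$ and $-\frac14\pi$. The function $h$ has a nondegenerate real critical point at $\tilde y+O(d)$, with critical value $h(\tilde y)+O(d^2)$. Since $d^2/\epsilon=O(\kappa)$, the classical saddle point formula gives
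\begin{equation}
\int_{\tilde y+r\ee^{3\pi\ii/4}}^{\tilde y+r\ee^{-\ii\pi/4}}\ee^{-\ii h/\epsilon}R\,\dd z
=\ee^{-\ii\pi/4}\sqrt{\frac{2\pi\epsilon}{h_\circ''(\tilde y)}}\;\ee^{-\ii h(\tilde y)/\epsilon}\bigl(R(\tilde y)+O(\kappa)\bigr).
\label{eq:saddle}
\end{equation}

\section{Analysis near the soliton edge. Proof of Theorem~\ref{thm:s}}
Here $y=y_\srm$ and $\tilde y=y_0$. Put $\ell:=y_0-y_\srm=tc>0$. We write $\Ai$ and $\Ai'$ for the values of these functions at $X_\srm$.

\subsection{Step 1: Rescaling of the exponent}
Let $\kappa:=2t\epsilon^{1/3}/k_\srm$. By \eqref{eq:factor},
\[
h_\circ'(z)=-\frac\epsilon{\kappa^3}(z-y_\srm)^2\bigl(1+\beta(z-y_\srm)+\cdots\bigr),\qquad
\beta:=-\frac1\ell+2\Re\frac{S'(y_\srm)}{S(y_\srm)}.
\]
Thus \eqref{eq:scale} holds with
\[
\phi(w)=-\tfrac13w^3-X_\srm w,\qquad E(w)=-\tfrac14\beta\kappa w^4+O(\kappa^2|w|^5).
\]
The descent directions $\frac56\pi$ and $\frac16\pi$ at $y_\srm$, and $\frac34\pi$ at $y_0$, lead into $\C_+$. The direction $-\frac14\pi$ at $y_0$ leads into $V_\infty$. So all four lead into admissible valleys.

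\subsection{Step 2: Expansions of integrals}
For the path through $y_0$, Proposition~\ref{prop:main}(i) and \eqref{eq:saddle} give
\begin{equation}
R(y_0)=O(\kappa).
\label{eq:s1}
\end{equation}
For the path through $y_\srm$ we use
\[
\frac1{2\pi}\int_{\infty\ee^{5\pi\ii/6}}^{\infty\ee^{\ii\pi/6}}w^n\ee^{-\ii\phi(w)}\,\dd w=(-\ii)^n\Ai^{(n)},\qquad
\Ai^{(4)}=2\Ai'+X_\srm^2\Ai,
\]
and obtain
\[
R(y_\srm)\left[\Ai+\tfrac14\ii\beta\kappa\,(2\Ai'+X_\srm^2\Ai)\right]-\ii\kappa R'(y_\srm)\Ai'=O(\kappa^2).
\]
After division by $1+\frac14\ii\beta\kappa X_\srm^2$ this reads
\begin{equation}
R(y_\srm)\Ai-\ii\kappa\left[R'(y_\srm)-\tfrac12\beta R(y_\srm)\right]\Ai'=O(\kappa^2).
\label{eq:s2}
\end{equation}

\subsection{Step 3: Solution of the linear relations}
Insert $R=Sq+O(\kappa^2)$. Since $q(y_0)=a\ell+b$, relation \eqref{eq:s1} gives $a=-b/\ell+O(\kappa)$. At $y_\srm$ we have $q=b$ and $q'=a-\rho\ell$, and \eqref{eq:phases} gives $S'/S-\frac12\beta=\frac1{2\ell}+\ii\lambda$. Dividing \eqref{eq:s2} by $\ii\kappa S(y_\srm)$ therefore yields
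\[
b\,\Delta=-\rho\ell\Ai'+O(\kappa),\qquad
\Delta:=\frac{\Ai'}{2\ell}-\ii\left(\frac{\Ai}\kappa+\lambda\Ai'\right).
\]
The real and imaginary parts of $\Delta$ show that $|\Ai|+|\Ai'|\le C|\Delta|$. As $\Ai$ and $\Ai'$ have no common zero, both $1/\Delta$ and $\Ai'/\Delta$ are bounded. Hence $|a|+|b|\le C(|\rho|+\kappa)$, and Proposition~\ref{prop:main}(ii) forces $|\rho|\ge\gamma$. It follows that
\[
\frac a{t\rho}=\frac{\Ai'}{t\Delta}+O(\kappa)=\frac2{c^{-1}-\ii\xi}+O(\kappa),\qquad
\xi:=\epsilon^{-1/3}k_\srm\frac{\Ai}{\Ai'}+2t\lambda.
\]
The real part of $2/(c^{-1}-\ii\xi)$ is $L(\xi;c)$, so Proposition~\ref{prop:main}(iii) gives Theorem~\ref{thm:s}.\qed

\section{Analysis near the harmonic edge. Proof of Theorem~\ref{thm:h}}
Here $y=y_\hrm$ and $\tilde y=y_2$. Put $\ell:=y_\hrm-y_2=2t(u_2^\Brm-u_\hrm^\Brm)>0$.

\subsection{Step 1: Rescaling of the exponent}
With $\kappa:=2t\epsilon^{1/3}/k_\hrm$, formula \eqref{eq:scale} holds with $\phi(w)=\frac13w^3-X_\hrm w$. The descent directions $\frac12\pi$ at $y_\hrm$ and $\frac34\pi$ at $y_2$ lead into $\C_+$, and the direction $-\frac16\pi$ at $y_\hrm$ leads into $V_\infty$. The directions $-\frac14\pi$ at $y_2$ and $-\frac56\pi$ at $y_\hrm$ both lead into the valley that borders $(y_2,y_\hrm)$.

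By \eqref{eq:factor} we have $2th_\circ''(y_2)=\ell^2|S(y_2)|^2$ and $2t\epsilon/\kappa^3=th_\circ'''(y_\hrm)=\ell|S(y_\hrm)|^2$. This gives the first of the two identities
\begin{equation}
\kappa^2\sqrt{\frac{h_\circ''(y_2)}{2\pi\epsilon}}=\sqrt{\frac{\ell\kappa}{2\pi}}\,\frac{|S(y_2)|}{|S(y_\hrm)|},\qquad
h(y_2)-h(y_\hrm)=\Theta.
\label{eq:h0}
\end{equation}
The second follows by inserting $y_2=x_\hrm-2tu_2^\Brm$ and $y_\hrm=x_\hrm-2tu_\hrm^\Brm$ into the quadratic part of $h$.

\subsection{Step 2: Expansions of integrals}
Define two functions of $X_\hrm$ by
\begin{align*}
A&:=\frac1{2\pi}\int_{\ii\infty}^{\infty\ee^{-\ii\pi/6}}\ee^{-\ii\phi}\,\dd w=\ee^{-\ii\pi/3}\Ai(\ee^{-\ii\pi/3}X_\hrm),\\
B&:=\frac1{2\pi}\int_{\infty\ee^{-5\pi\ii/6}}^{\infty\ee^{-\ii\pi/6}}\ee^{-\ii\phi}\,\dd w=\Ai(-X_\hrm).
\end{align*}
A factor $w$ in the integrands produces $-\ii A'$ and $-\ii B'$. All zeros of the Airy function are negative, so $A\ne0$ for real $X_\hrm$. Both functions solve $v''=-X_\hrm v$. Evaluating their Wronskian at $0$, with $\Ai(0)\Ai'(0)=-1/(2\pi\sqrt3)$, gives $A'B-AB'=\ii/(2\pi)$.

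Apply Proposition~\ref{prop:main}(i) to the path that enters $y_\hrm$ from the direction $\frac12\pi$ and leaves in the direction $-\frac16\pi$. We get
\[
R(y_\hrm)\bigl(A+O(\kappa)\bigr)-\ii\kappa R'(y_\hrm)A'=O(\kappa^2),
\]
and hence
\begin{equation}
R(y_\hrm)=\ii\kappa R'(y_\hrm)\frac{A'}A+O(\kappa^2).
\label{eq:h1}
\end{equation}
The second path crosses $y_2$ as in \eqref{eq:saddle}, continues inside the valley below $(y_2,y_\hrm)$, enters $y_\hrm$ from the direction $-\frac56\pi$, and leaves in the direction $-\frac16\pi$. The middle part is exponentially small. By \eqref{eq:h1} and the Wronskian, the passage through $y_\hrm$ contributes $2\pi\kappa\ee^{-\ii h(y_\hrm)/\epsilon}$ times
\[
R(y_\hrm)\bigl(B+O(\kappa)\bigr)-\ii\kappa R'(y_\hrm)B'+O(\kappa^2)=-\frac{\kappa R'(y_\hrm)}{2\pi A}+O(\kappa^2).
\]
By Proposition~\ref{prop:main}(i), this contribution cancels \eqref{eq:saddle} up to an exponentially small error. In view of \eqref{eq:h0},
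\begin{equation}
R(y_2)=\sqrt{\frac{\ell\kappa}{2\pi}}\,\frac{|S(y_2)|}{|S(y_\hrm)|}\,\frac{\ee^{\ii\pi/4+\ii\Theta/\epsilon}}A\,R'(y_\hrm)+O(\kappa).
\label{eq:h2}
\end{equation}

\subsection{Step 3: Solution of the linear relations}
Insert $R=Sq+O(\kappa^2)$, noting that $q(y_\hrm)=b$, $q'(y_\hrm)=\rho\ell+a$, and $q(y_2)=b-a\ell$. From \eqref{eq:h1} we get $b=O(\kappa)$, and then \eqref{eq:h2} gives $a=O(\kappa^{1/2})$. Hence $|\rho|\ge\gamma$, and
\[
R(y_2)=-a\ell S(y_2)+O(\kappa),\qquad R'(y_\hrm)=\rho\ell S(y_\hrm)+O(\kappa^{1/2}).
\]
Using \eqref{eq:phases} and $-\pi+\frac\pi4+\frac\pi3=-\frac{5\pi}{12}$, we can now write \eqref{eq:h2} as
\[
\frac a{t\rho}=\frac1t\sqrt{\frac{\ell\kappa}{2\pi}}\;\frac{\ee^{\ii(\Theta/\epsilon+\Lambda-5\pi/12)}}{\Ai(\ee^{-\ii\pi/3}X_\hrm)}+O(\kappa),\qquad
\frac1t\sqrt{\frac{\ell\kappa}{2\pi}}=\epsilon^{1/6}\sqrt{\frac{2(u_2^\Brm-u_\hrm^\Brm)}{\pi k_\hrm}}.
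\]
Since $\Ai(\ee^{-\ii\pi/3}X_\hrm)=\Ai(\ee^{\ii\pi/3}X_\hrm)^*$, Proposition~\ref{prop:main}(iii) gives Theorem~\ref{thm:h}.\qed

\section{Analysis near the gradient catastrophe point. Proof of Theorem~\ref{thm:c}}
The base point is now $(t_\cc,x_\cc)$, and $y=\tilde y=y_\cc$.

\subsection{Step 1: Rescaling of the exponent}
Let $\kappa:=2t_\cc\epsilon^{1/4}/k$, so that $\frac1{24}u_0'''(y_\cc)\kappa^4=\epsilon$. For bounded $(T,X)$ we have $d=O(\kappa^2)$, and \eqref{eq:shift} shows that \eqref{eq:scale} holds with
\[
\phi(w)=w^4-Tw^2-Xw.
\]
The descent directions $\frac78\pi$ and $\frac38\pi$ lead into $\C_+$, and $-\frac18\pi$ leads into $V_\infty$.

\subsection{Step 2: Expansions of integrals}
Let $\mathcal P_n$ be the space of polynomials of degree at most $n$, with a fixed norm. Define a linear map $J:\mathcal P_2\to\C^2$ by
\[
J[P]:=\left(\int_{\infty\ee^{7\pi\ii/8}}^{\infty\ee^{3\pi\ii/8}}\ee^{-\ii\phi}P\,\dd w,\ \int_{\infty\ee^{7\pi\ii/8}}^{\infty\ee^{-\ii\pi/8}}\ee^{-\ii\phi}P\,\dd w\right),
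\]
and let
\[
P_R(w):=R(y_\cc)+\kappa R'(y_\cc)w+\tfrac12\kappa^2R''(y_\cc)w^2.
\]
Since $R(y_\cc+\kappa w)=P_R(w)+O(\kappa^3|w|^3)$, Proposition~\ref{prop:main}(i) and Section~\ref{sec:multiple} give
\begin{equation}
J[P_R]=O\bigl(\kappa\|P_R\|+\kappa^3\bigr).
\label{eq:c1}
\end{equation}

\subsection{Step 3: Solution of the linear relations}
Primes on $\tau$ denote $X$-derivatives. In \eqref{eq:tau} we integrate over the contour $\mathcal C$ made of the two rays from $-\ii$ in the directions $-\frac78\pi$ and $-\frac38\pi$. Thus
\[
\int_{\mathcal C}\zeta^n\ee^{\ii\phi(\zeta)}\,\dd\zeta=\ii^n\tau^{(n)}.
\]

\subsubsection{The kernel of $J$}
The next lemma is an instance of two known facts about semiclassical moment functionals: their linear independence, and the duality between the contours for $\ee^{-\ii\phi}$ and $\ee^{\ii\phi}$ given by the bilinear concomitant. See Bertola \cite{Bertola}. We give a direct proof.

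\begin{lemma}\label{lem:kernel}
For each $(T,X)$, the kernel of $J$ is spanned by the nonzero polynomial
\[
P_\tau(w):=\int_{\mathcal C}\frac{\phi'(w)-\phi'(\zeta)}{w-\zeta}\,\ee^{\ii\phi(\zeta)}\,\dd\zeta
=4\tau w^2+4\ii\tau'w-4\tau''-2T\tau.
\]
\end{lemma}

\begin{proof}
The rays from $0$ in the directions $\frac78\pi$, $\frac38\pi$, and $-\frac18\pi$ stay at a positive distance from $\mathcal C$. Hence
\[
\Phi(w):=\int_{\mathcal C}\frac{\ee^{\ii\phi(\zeta)}}{w-\zeta}\,\dd\zeta
\]
is analytic and bounded on them. Integration by parts in $\zeta$ gives $\ii\Phi'+\phi'\Phi=P_\tau$, that is, $\ee^{-\ii\phi}P_\tau=\ii(\ee^{-\ii\phi}\Phi)'$. So $J[P_\tau]=0$.

Next fix a sign and consider a functional
\[
I[P]:=\sum_j\alpha_j\int_0^{\infty\ee^{\ii\theta_j}}\ee^{\pm\ii\phi}P\,\dd w,\qquad\sum_j\alpha_j=0,
\]
where the $\ee^{\ii\theta_j}$ are distinct and $\pm\ii\ee^{4\ii\theta_j}=-1$. We claim that $I$ vanishes on $\mathcal P_2$ only if all $\alpha_j=0$. Indeed, $I[P'\pm\ii\phi'P]=0$ for every polynomial $P$. As $\phi'$ is cubic, induction on the degree shows that if $I$ vanishes on $\mathcal P_2$, then it vanishes on all polynomials. By dominated convergence it then vanishes on $w^n\ee^{\pm\ii(Tw^2+Xw)}$. This says that
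\[
\sum_j\alpha_j\ee^{\ii(n+1)\theta_j}\int_0^\infty s^n\ee^{-s^4}\,\dd s=0\qquad\text{for all }n\ge0,
\]
a Vandermonde system, which proves the claim. With the minus sign, the claim shows that $J$ has rank two. With the plus sign, it shows that $(\tau,\tau',\tau'')\ne(0,0,0)$, so $P_\tau\ne0$.
\end{proof}

\subsubsection{Absence of real zeros}
\begin{lemma}\label{lem:zeros}
For all $(T,X)\in\R^2$ we have $\tau(T,X)\ne0$.
\end{lemma}

\begin{proof}
Fix $T$. The identity $\int_{\mathcal C}\phi'\ee^{\ii\phi}\,\dd\zeta=0$ is the Pearcey equation
\[
4\tau'''+2T\tau'-\ii X\tau=0.
\]
Since $\Im\zeta\le-1$ on $\mathcal C$, the function $\tau$ and its derivatives are $O(\ee^{-X})$ as $X\to+\infty$. Multiply the equation by $\tau^*$ and take the real part. Separately, multiply it by $(\tau')^*$ and take the imaginary part. Integrating the two results from $X$ to $+\infty$ gives
\[
2|\tau'|^2=4\Re(\tau''\tau^*)+T|\tau|^2,\qquad
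\int_X^\infty|\tau(T,s)|^2\,\dd s=8\Im\bigl(\tau''(\tau')^*\bigr)-X|\tau|^2.
\]
If $\tau(T,X)=0$, the first identity gives $\tau'(T,X)=0$. The second then shows that $\tau$ vanishes on all of $[X,+\infty)$. So $P_\tau=0$ there, contrary to Lemma~\ref{lem:kernel}.
\end{proof}

\subsubsection{Completion of the proof of Theorem~\ref{thm:c}}
By the two lemmas, $J$ is invertible on $\mathcal P_1$. By continuity, its inverse is bounded for $(T,X)$ in a compact set, and so is the monic polynomial $P_\tau/(4\tau)$. The difference $P_R-\frac12\kappa^2R''(y_\cc)P_\tau/(4\tau)$ lies in $\mathcal P_1$ and has the same image under $J$ as $P_R$. Therefore \eqref{eq:c1} gives
\[
P_R=\tfrac12\kappa^2R''(y_\cc)\frac{P_\tau}{4\tau}+O\bigl(\kappa\|P_R\|+\kappa^3\bigr).
\]
It follows that $\|P_R\|=O(\kappa^2)$, so the error term is $O(\kappa^3)$. Comparing coefficients,
\[
R(y_\cc)=O(\kappa^2),\qquad R'(y_\cc)=\tfrac12R''(y_\cc)\,\ii\kappa\frac{\tau'}\tau+O(\kappa^2).
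\]
Insert $R=Sq+O(\kappa^2)$, where $q=\rho(z-y_\cc)^2+a(z-y_\cc)+b$. The first relation gives $b=O(\kappa^2)$, so $R'(y_\cc)=aS(y_\cc)+O(\kappa^2)$. The second then gives $a=O(\kappa)$. Hence $|\rho|\ge\gamma$ and $\frac12R''(y_\cc)=\rho S(y_\cc)+O(\kappa)$, and the second relation becomes
\[
\frac a\rho=\ii\kappa\frac{\tau'}\tau+O(\kappa^2).
\]
By Proposition~\ref{prop:main}(iii),
\[
u(t,x;\epsilon)=u_\cc-\frac\kappa{t_\cc}\Im\frac{\tau'}\tau+O(\kappa^2)=u_\cc+\frac{\epsilon^{1/4}}kU(T,X)+O(\epsilon^{1/2}).
\]
Together with Lemma~\ref{lem:zeros}, this is Theorem~\ref{thm:c}.\qed

\begin{thebibliography}{99}
\bibitem{Bertola} M. Bertola, \emph{Biorthogonal polynomials for 2-matrix models with semiclassical potentials}, J. Approx. Theory 144 (2007); arXiv:nlin/0605008.

\bibitem{BGGM1} E. Blackstone, L. Gassot, P. G\'erard, and P. D. Miller, \emph{The Benjamin-Ono initial-value problem for rational data with application to long-time asymptotics and scattering}, arXiv:2410.14870.

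\bibitem{BGGM2} E. Blackstone, L. Gassot, P. G\'erard, and P. D. Miller, \emph{The Benjamin-Ono equation in the zero-dispersion limit for rational initial data: generation of dispersive shock waves}, Comm. Pure Appl. Math.; arXiv:2410.17405.

\bibitem{BMM} E. Blackstone, P. D. Miller, and M. D. Mitchell, \emph{Universality in the small-dispersion limit of the Benjamin-Ono equation}, Comm. Math. Phys.; arXiv:2410.21581.

\bibitem{CFU} C. Chester, B. Friedman, and F. Ursell, \emph{An extension of the method of steepest descents}, Proc. Cambridge Philos. Soc. 53 (1957), 599--611.

\bibitem{CG09} T. Claeys and T. Grava, \emph{Universality of the break-up profile for the KdV equation in the small dispersion limit using the Riemann-Hilbert approach}, Comm. Math. Phys. 286 (2009), 979--1009.

\bibitem{CG10a} T. Claeys and T. Grava, \emph{Painlev\'e II asymptotics near the leading edge of the oscillatory zone for the Korteweg-de Vries equation in the small-dispersion limit}, Comm. Pure Appl. Math. 63 (2010), 203--232.

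\bibitem{CG10b} T. Claeys and T. Grava, \emph{Solitonic asymptotics for the Korteweg-de Vries equation in the small dispersion limit}, SIAM J. Math. Anal. 42 (2010), 2132--2154.

\bibitem{GGM} L. Gassot, P. G\'erard, and P. D. Miller, \emph{An explicit formula for the solution of the Benjamin-Ono equation and its applications}, arXiv:2610.00770.

\bibitem{G23} P. G\'erard, \emph{An explicit formula for the Benjamin-Ono equation}, Tunis. J. Math. 5 (2023), 593--603; arXiv:2212.03139.

\bibitem{G24} P. G\'erard, \emph{The zero dispersion limit for the Benjamin-Ono equation on the line}, C. R. Math. 362 (2024); arXiv:2307.12768.

\bibitem{MRA} D. Masoero, A. Raimondo, and P. R. S. Antunes, \emph{Critical behaviour for scalar nonlinear waves}, Phys. D 292--293 (2015); arXiv:1312.3880.

\bibitem{MW} P. D. Miller and A. N. Wetzel, \emph{Direct scattering for the Benjamin-Ono equation with rational initial data}, Stud. Appl. Math. 137 (2016), 53--69.

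\bibitem{MX} P. D. Miller and Z. Xu, \emph{On the zero-dispersion limit of the Benjamin-Ono Cauchy problem for positive initial data}, Comm. Pure Appl. Math. 64 (2011), 205--270.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \texttt{https://dlmf.nist.gov}.

\bibitem{Saut} J.-C. Saut, \emph{Sur quelques g\'en\'eralisations de l'\'equation de Korteweg-de Vries}, J. Math. Pures Appl. 58 (1979), 21--61.
\end{thebibliography}

\end{document}
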